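\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\allowdisplaybreaks

\title[Short proofs for the $M_2$-rank]{Short Proofs of Inequalities and Asymptotic Formulas for the $M_2$-rank of Partitions without Repeated Odd Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jennings-Shaffer and Reihill proved Mao's conjectured inequalities for the $M_2$-rank modulo $6$ and $10$ by the circle method for mock modular forms and a computer check of several thousand cases. We give a short $q$-series proof that needs no asymptotics, modular forms, dissection formulas, or computer. By a separate argument we also give short proofs of their asymptotic expansions for the $M_2$-rank moments and for the $M_2$-rank at roots of unity.
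\end{abstract}

\maketitle

\section{Introduction}

This article concerns partitions in which no odd part occurs twice. The number $6$ has five of them: $6$, $5+1$, $4+2$, $3+2+1$, and $2+2+2$. Berkovich and Garvan \cite{BG} defined for such partitions an analogue of Dyson's rank \cite{Dyson}. The $M_2$-rank is half the largest part, rounded up, minus the number of parts. In our example its values are $2,1,0,-1,-2$. Let $N2(m,n)$ count these partitions of $n$ with $M_2$-rank $m$, and let $N2(r,m,n)$ count those with $M_2$-rank congruent to $r$ modulo $m$.

Lovejoy and Osburn \cite{LO} found dissection formulas for the $M_2$-rank modulo $3$ and $5$. Mao \cite{Mao} did the same modulo $6$ and $10$, deduced inequalities on some arithmetic progressions, and conjectured them on the others. Alwaise, Iannuzzi, and Swisher \cite{AIS} and Barman and Sachdeva \cite{BS} proved some of these conjectures from Mao's dissections.

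The remaining cases were settled by Jennings-Shaffer and Reihill \cite{JSR}. Building on Bringmann \cite{B} and on Bringmann, Mahlburg, and Rhoades \cite{BMR}, they obtained asymptotic expansions for the moments of the $M_2$-rank and for its generating function at roots of unity. The second expansion gives the two inequalities below for $n\ge3823$ and $n\ge1190$, and smaller $n$ were checked by computer. We know of no other proof, and they ask which of their inequalities can be proved with $q$-series.

We give such a proof. The generating function is a sum of two Appell--Lerch series, and we interchange the two parameters in each. The denominator then becomes $\prod(1-q^{12l})$ for the modulus $6$ and $\prod(1-q^{20l})$ for the modulus $10$. The terms of the numerator can be paired so that each pair cancels one factor of the denominator. No terms are left over modulo $6$, and only four geometric series are left over modulo $10$.

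\begin{theorem}\label{ThmMao}
We have
\begin{align*}
N2(0,6,n)+N2(1,6,n)&>N2(2,6,n)+N2(3,6,n)&&\text{for }n\ge0,\\
N2(1,10,n)+N2(2,10,n)&>N2(3,10,n)+N2(4,10,n)&&\text{for }n\ge3.
\end{align*}
\end{theorem}

The asymptotic expansions of \cite{JSR} are thus not needed for Theorem \ref{ThmMao}. As they are results in their own right, we reprove them too, as Theorems \ref{ThmMoments} and \ref{ThmRoots}. Both follow from one approximation of the generating function by a lattice sum of the kind introduced by Eguchi and Sugawara \cite{ES}.

\section{Preliminaries and Statement of Main Results}

Let $e(x):=e^{2\pi ix}$, $\zeta:=e(u)$, and $q:=e(\tau)$ with $\IM\tau>0$. In the usual $q$-Pochhammer notation, put $J_m:=(q^m;q^m)_\infty$ and
\[
j(x):=(x,q^4/x,q^4;q^4)_\infty=\sum_{n\in\Z}(-1)^nq^{2n(n-1)}x^n,\qquad
P(q):=\frac1{j(q)}=\frac{J_2}{J_1J_4}.
\]
The series for $j$ is Jacobi's triple product. Our starting point is the standard generating function \cite{LO}
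\begin{equation}\label{EqLambert}
R2(\zeta;q):=\sum_{m,n}N2(m,n)\zeta^mq^n=(1-\zeta)P(q)\sum_{n\in\Z}\frac{(-1)^nq^{2n^2+n}}{1-\zeta q^{2n}}.
\end{equation}
Combining the terms $\pm n$ shows that $N2(m,n)=N2(-m,n)$. Nothing more is needed for Theorem \ref{ThmMao}, and a reader interested only in that theorem may go to Section 3.

For the expansions, let $N:=\lfloor\sqrt n\rfloor$. Given a reduced fraction $h/k$, write $2h/k=g/\gamma$ in lowest terms, so that $\gamma=k/\gcd(2,k)$. Choose an integer $h^*$ with $\gamma\mid1+gh^*$. If $k\not\equiv2\pmod4$, then $g+\gamma$ is odd, and we may and do require that $h^*+(1+gh^*)/\gamma$ be odd. Set
\[
\omega_{h,k}:=\exp\Big(\pi i\big(s(\tfrac hk)-s(\tfrac{2h}k)+s(\tfrac{4h}k)\big)\Big),
\]
where $s(\cdot)$ is the Dedekind sum of a fraction in lowest terms. The symbol $\sum'_{h,k}$ denotes a sum over coprime $0\le h<k\le N$ with $k\not\equiv2\pmod4$. We write $I_\alpha$ for the modified Bessel function and $B_m(x)$ for the Bernoulli polynomials, and as in \cite{BMR} we put
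\[
\kappa(a,b,c):=\frac{(-1)^{a+c}(2(a+b+c))!\,B_{2c}(\frac12)}{a!\,(2b+1)!\,(2c)!\,\pi^a4^{a+b}}.
\]

\begin{theorem}\label{ThmMoments}
For $\ell\ge1$, the moment $N2_{2\ell}(n):=\sum_mm^{2\ell}N2(m,n)$ equals
\[
\pi\sideset{}{'}\sum_{h,k}\frac{\omega_{h,k}\,e(-\frac{nh}k)}{\gamma}\sum_{a+b+c=\ell}(2\gamma)^a\kappa(a,b,c)(8n-1)^{\frac{2a+4c-3}4}
I_{a+2c-\frac32}\Big(\frac{\pi\sqrt{8n-1}}{4\gamma}\Big)+E_\ell(n),
\]
where $E_1(n)\ll n\log n$ and $E_\ell(n)\ll_\ell n^{2\ell-1}$ for $\ell\ge2$.
\end{theorem}

\begin{theorem}\label{ThmRoots}
Let $u$ be rational with exact denominator $t\ge2$, and write $R2(e(u);q)=\sum_nA(u;n)q^n$. For each $k$ write $\gamma u=\nu+\delta$ with $\nu\in\Z$ and $|\delta|\le\frac12$, and put $\epsilon:=\sgn\delta$ and $\rho_r:=1+16\delta^2-8r|\delta|$. Then for $n\ge1$,
\[
A(u;n)=\frac{\sqrt8\,\sin\pi u}{\sqrt{8n-1}}\sideset{}{'}\sum_{h,k}\frac{(-1)^\nu\omega_{h,k}}{\sqrt\gamma}\,
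e\Big(-\frac{nh}k-\frac{\nu^2h^*}\gamma\Big)W_{h,k}+E,
\]
where $|E|\le|\sin\pi u|\,\big(3000\,n^{1/2}+3\cdot10^6\,t\,n^{1/4}\big)$ and
\[
W_{h,k}:=\begin{cases}
\dfrac1{i\sin(\pi h^*u)}\cosh\Big(\dfrac{\pi\sqrt{8n-1}}{4\gamma}\Big)&\text{if }\delta=0,\\[2ex]
\displaystyle2\epsilon\sum_{\substack{r\ge1\text{ odd}\\ \rho_r>0}}e\Big(-\frac{\epsilon r\nu h^*}{2\gamma}\Big)
\cosh\Big(\frac{\pi\sqrt{\rho_r(8n-1)}}{4\gamma}\Big)&\text{if }0<|\delta|<\frac14,\\[1ex]
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

These are Theorems 2.1 and 2.2 of \cite{JSR} with like terms collected. The explicit error bound here is smaller, and the case $\zeta=-1$, excluded there, is allowed.

Section 3 contains the identities behind Theorem \ref{ThmMao}, which is proved in Section 4. Sections 5 and 6 are independent of these and prove the two expansions. Section 7 compares our notation with that of \cite{JSR}.

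\section{Identities Relevant to $N2(r,m,n)$}

Let
\[
L(x,y):=\sum_{n\in\Z}\frac{(-1)^nq^{2n(n+1)}y^n}{1-xq^{4n}}.
\]
The first lemma is the known symmetry of the Appell--Lerch sum \cite[Proposition 1.4]{Zwegers}. We include a proof.

\begin{lemma}\label{LemSym}
For nonzero $x,y\notin q^{4\Z}$ we have $j(x)L(x,y)=j(y)L(y,x)$.
\end{lemma}

\begin{proof}
Put $Q=q^4$. The zeros of $j(x)$ cancel the poles of $L(x,y)$, so the product has a single Laurent expansion $\sum c(m,n)x^my^n$ on $xy\ne0$. We may therefore compute $c(m,n)$ by expanding $1/(1-xQ^n)$ either as $\sum_{r\ge0}(xQ^n)^r$ or as $-\sum_{r\ge0}(xQ^n)^{-r-1}$. The first choice gives
\[
c(m,n)=\sum_{r\ge0}(-1)^{m+n+r}Q^{\binom m2+\binom n2+\binom{r+1}2+n(r+1)-mr}.
\]
The second gives the same series with $m$ and $n$ interchanged.
\end{proof}

For odd $d\ge1$ define
\[
T_d:=\frac{q^{a_d}}{1-q^d},\qquad a_{4n+1}:=2n(n+1),\qquad a_{4n-1}:=2n(n+1)-1.
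\]

\begin{proposition}\label{PropSwap}
For real $u$ with $2u\notin\Z$,
\[
R2(\zeta;q)=\frac1{(q^4,\zeta^2q^4,\zeta^{-2}q^4;q^4)_\infty}\sum_{d\ge1\text{ odd}}v_dT_d,
\qquad v_d:=(-1)^{\lfloor d/4\rfloor}\frac{\cos\pi du}{\cos\pi u}.
\]
\end{proposition}

\begin{proof}
Multiply the numerator and denominator of each term of \eqref{EqLambert} by $1+\zeta q^{2n}$, which gives the two Appell--Lerch sums also used in \cite{JSR}. Lemma \ref{LemSym} and $j(q^{-1})=-q^{-1}j(q)$ then yield
\[
\frac{R2(\zeta;q)}{1-\zeta}=\frac{L(\zeta^2,q^{-1})+\zeta L(\zeta^2,q)}{j(q)}
=\frac{-q^{-1}L(q^{-1},\zeta^2)+\zeta L(q,\zeta^2)}{j(\zeta^2)}.
\]
Replacing $n$ by $-n$ shows that $-q^{-1}L(q^{-1},\zeta^2)=L(q,\zeta^{-2})$. Hence
\[
(q^4,\zeta^2q^4,\zeta^{-2}q^4;q^4)_\infty\,R2(\zeta;q)
=\sum_{n\in\Z}(-1)^n\,\frac{\zeta^{-2n}+\zeta^{2n+1}}{1+\zeta}\cdot\frac{q^{2n(n+1)}}{1-q^{4n+1}}.
\]
Put $d=|4n+1|$, which runs once through the positive odd integers. The first fraction is $\cos(\pi du)/\cos(\pi u)$. The second is $T_d$ for $n\ge0$ and $-T_d$ for $n<0$.
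\end{proof}

We write $F\succeq G$ when the power series $F-G$ has nonnegative coefficients.

\begin{lemma}\label{LemPair}
Let $m$ be $12$ or $20$. For odd $d\ge1$,
\[
\Delta_d:=\frac{T_d-T_{d+m}+T_{d+2m}-T_{d+3m}+\cdots}{J_m}\succeq T_d\succeq0.
\]
\end{lemma}

\begin{proof}
If $d=4n\pm1$, then $a_{d+m}-a_d=ml$ with $l=n+\frac{m+4}8$, a positive integer. Subtracting the geometric series term by term gives
\[
\frac{T_d-T_{d+m}}{J_m}=\sum_{r\ge0}q^{a_d+rd}\,\frac{1-q^{m(l+r)}}{J_m}\succeq\sum_{r\ge0}q^{a_d+rd}=T_d,
\]
because $1-q^{m(l+r)}$ is one of the factors of $J_m$. Now add these inequalities for $d,d+2m,d+4m,\dotsc$.
\end{proof}

\section{Proof of Theorem \ref{ThmMao}}

\begin{proof}[Proof for the modulus $6$]
Take $u=\frac16$ and $m=12$. The coefficient of $q^n$ in $R2(\zeta;q)$ is
\[
N2(0,6,n)+N2(1,6,n)-N2(2,6,n)-N2(3,6,n).
\]
The denominator in Proposition \ref{PropSwap} is $J_{12}$. We have $v_{d+12}=-v_d$, and $v_1,v_3,\dotsc,v_{11}$ are $1,0,1,1,0,1$. By Lemma \ref{LemPair},
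\[
R2(\zeta;q)=\Delta_1+\Delta_5+\Delta_7+\Delta_{11}\succeq T_1=\frac1{1-q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof for the modulus $10$]
Take $u=\frac1{10}$ and $m=20$, and let $\phi=2\cos\frac\pi5$, so that $\phi=1+\phi^{-1}$. With $N_r=N2(r,10,n)$, the coefficient of $q^n$ in $R2(\zeta;q)$ is
\begin{equation}\label{EqTen}
(N_0+N_1-N_4-N_5)+\phi^{-1}(N_1+N_2-N_3-N_4).
\end{equation}
Since $(1-x)(1-\zeta^2x)(1-\zeta^{-2}x)(1+\phi x+x^2)=1-x^5$, the factor in front of the sum in Proposition \ref{PropSwap} is
\[
\frac1{J_{20}}\prod_{l\ge1}(1+\phi q^{4l}+q^{8l})=:\frac{X+\phi Y}{J_{20}},\qquad X,Y\in\Z[[q]].
\]
Expanding the product with $\phi^2=1+\phi$ shows that $X\succeq1$ and $Y\succeq q^4/(1-q^4)$.

We have $v_{d+20}=-v_d$, and $v_1,v_3,\dotsc,v_{19}$ are
$1,\phi^{-1},0,\phi^{-1},-1,-1,\phi^{-1},0,\phi^{-1},1$. Thus, with
\[
B:=\Delta_1-\Delta_9-\Delta_{11}+\Delta_{19},\qquad C:=\Delta_3+\Delta_7+\Delta_{13}+\Delta_{17},
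\]
we obtain
\begin{equation}\label{EqXY}
R2(\zeta;q)=(X+\phi Y)(B+\phi^{-1}C)=(XB+YB+YC)+\phi^{-1}(XC+YB).
\end{equation}

Lemma \ref{LemPair} gives $C\succeq T_3\succeq q^3$. We claim that $B\succeq1+q+q^2+q^3$. Splitting off initial terms gives
\[
B=\frac{U}{J_{20}}+\Delta_{19}+\Delta_{29}+\Delta_{31}+\Delta_{41},
\]
where
\[
U:=T_1-T_9-T_{11}-T_{21}=\frac1{1-q}-\frac{q^{12}}{1-q^9}-\frac{q^{23}}{1-q^{11}}-\frac{q^{60}}{1-q^{21}}.
\]
As $U$ begins with $1+q+q^2+q^3$, it suffices to show that $U/(1-q^{20})\succeq0$. The coefficient of $q^n$ in this series is the sum of the coefficients of $U$ at the $K=\lfloor n/20\rfloor+1$ exponents $n,n-20,\dotsc$. Since $9$, $11$, and $21$ are prime to $20$, each subtracted series contains at most $\lceil K/9\rceil$ of these exponents. For $n\ge40$ we have $K\ge3$, so the sum is at least $K-3\lceil K/9\rceil\ge0$. Below $40$ the subtracted exponents are $12,21,30,39$ and $23,34$. These are distinct, so $U$ has no negative coefficient there. This proves the claim.

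Since $\phi$ is irrational, \eqref{EqTen} and \eqref{EqXY} give
\[
\sum_{n\ge0}(N_1+N_2-N_3-N_4)q^n=XC+YB\succeq q^3+\frac{q^4(1+q+q^2+q^3)}{1-q^4}=\frac{q^3}{1-q}.\qedhere
\]
\end{proof}

\section{Identities Relevant to $R2(e^{2\pi iu};q)$}

We turn to the asymptotic expansions. For $y:=\IM\sigma>0$, let $\Lambda:=\Z+\Z\sigma$ and $\chi(l+m\sigma):=(-1)^{l+m}$. For $u\notin\Lambda$ and $p\in\Z$, put $\beta:=2\IM(u)/y$ and
\begin{gather*}
S_p(u;\sigma):=\sum_{m\in\Z}\frac{(-1)^me\big(m^2\sigma+p(u+m\sigma)\big)}{\sin\pi(u+m\sigma)},\qquad
\theta(\sigma):=\sum_{m\in\Z}(-1)^me\big((m+\tfrac14)^2\sigma\big),\\
Z(u;\sigma):=\sum_{\lambda\in\Lambda}\frac{\chi(\lambda)}{\pi(u+\lambda)}
\exp\Big(-\frac\pi y\big(|u+\lambda|^2+\bar u\lambda-u\bar\lambda\big)\Big).
\end{gather*}
By \eqref{EqLambert} and the triple product,
\begin{equation}\label{EqRS}
R2(e(u);q)=\sin(\pi u)P(q)S_0(u;2\tau),\qquad P(q)\theta(2\tau)=e(\tau/8).
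\end{equation}
Eguchi and Sugawara \cite{ES} showed that sums like $Z$ represent Zwegers' completed Appell--Lerch sums. A modular transformation of $Z$ is only a change of basis in $\Lambda$, and we need no more than a crude bound for the difference between $Z$ and $S_p$.

\begin{lemma}\label{LemZ}
If $|\beta-p|\le\frac12$, then
\[
\big|Z(u;\sigma)-e^{-\pi i\beta u}S_p(u;\sigma)\big|\le|\theta(\sigma)|\big(1+\sqrt{2/y}\big).
\]
For arbitrary $p$ this holds with the right side multiplied by $2e^{\pi y(\beta-p)^2}$.
\end{lemma}

\begin{proof}
Let $G(x)=e^{-\pi x^2/y}e(\beta x)/(\pi x)$. For $\lambda=l+m\sigma$ we substitute $\bar\lambda=\lambda-2imy$ and $\bar u=u-i\beta y$ to get
\[
Z(u;\sigma)=e^{-\pi i\beta u}\sum_m(-1)^me(m^2\sigma)\sum_l(-1)^lG(u+m\sigma+l).
\]
The function $\sum_l(-1)^lG(x+l)-e(px)/\sin\pi x$ is entire and changes sign under $x\mapsto x+1$. It therefore equals $\sum_rc_re(rx)$, with $r\in\frac12+\Z$. Now $e(px)/\sin\pi x$ has only frequencies $r<p$ in the lower half-plane, and only $r>p$ in the upper. With $\pm$ the sign of $r-p$, it follows that
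\[
c_r=\int_{\R\mp i}G(x)e(-rx)\,dx=\pm i\erfc\big(\pm\sqrt{\pi y}\,(r-\beta)\big).
\]
Indeed, as a function of real $r$ the integral has derivative $-2i\sqrt y\,e^{-\pi y(r-\beta)^2}$ and vanishes at $\pm\infty$. Since $\sum_m(-1)^me((m^2+rm)\sigma)$ equals $e(-r^2\sigma/4)\theta(\sigma)$ up to sign, the difference to be bounded is at most
\[
|\theta(\sigma)|\sum_r|c_r|\,e^{\pi y(r-\beta)^2/2}.
\]
We have $|c_r|\le e^{-\pi y(r-\beta)^2}$ unless $r$ lies strictly between $p$ and $\beta$, in which case $|c_r|\le2$. Both claims follow, because a Gaussian summed over a translate of $\Z$ is at most its maximum plus its integral.
\end{proof}

\begin{lemma}\label{LemCusp}
Suppose $y\ge\frac14$ and $|\beta|\le1$. Up to an error of at most $24e^{-\pi y/8}$, the value $Z(u;\sigma)$ is $e^{-\pi i\beta u}/\sin\pi u$ if $|\beta|<\frac12$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Apply Lemma \ref{LemZ} with $p$ an integer nearest to $\beta$. As $|\theta(\sigma)|\le2e^{-\pi y/8}$, the error there is at most $8e^{-\pi y/8}$. If $x=m+\beta/2$ satisfies $|x|\ge\frac14$, then the $m$th term of $e^{-\pi i\beta u}S_p$ has modulus at most
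\[
\frac{e^{-2\pi yx^2+2\pi yx(\beta-p)}}{\sinh(\pi y|x|)}\le7e^{-2\pi yx^2}.
\]
These terms total at most $16e^{-\pi y/8}$. The only other term is $m=0$ when $|\beta|<\frac12$, and then $p=0$.
\end{proof}

We use the Farey dissection of order $N$ \cite[Chapter 5]{Andrews}. The arc at $h/k$ is $\tau=\frac hk+\Phi+\frac in$, where $\Phi$ runs over an interval around $0$ whose endpoints satisfy $\frac1{2kN}\le|\Phi|\le\frac1{k(N+1)}$. On this arc put
\[
w:=2\gamma\Big(\frac1n-i\Phi\Big),\qquad\sigma:=2\tau=\frac{g+iw}\gamma,\qquad\sigma':=\frac{h^*+i/w}\gamma.
\]
Then $y=2/n$ and $2/n\le|w|\le\sqrt{8/n}$. Moreover $y':=\IM\sigma'=y/|w|^2\ge\frac14$, and $y'\ge1$ when $k$ is even.

\begin{lemma}\label{LemP}
If $k\equiv2\pmod4$, then $|P(q)|\le9|w|^{1/2}$. Otherwise
\[
P(q)=\omega_{h,k}\sqrt w\,\exp\Big(\frac\pi{8\gamma}\Big(\frac1w-w\Big)\Big)\Pi,
\qquad|\Pi|\le6,\quad|\Pi-1|\le9e^{-\pi y'}.
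\]
\end{lemma}

\begin{proof}
We have $\tau=(h+iz)/k$ with $z=kw/(2\gamma)$. Dedekind's transformation \cite[Chapter 5]{Andrews} states that
\[
\frac1{J_1}=\frac{e^{\pi is(h/k)}\sqrt z\,e^{\pi(1/z-z)/(12k)}}{(q_1;q_1)_\infty},\qquad|q_1|=e^{-2\pi\RE(1/z)/k}.
\]
Apply it also to $J_2$ and $J_4$. The pair $(k,z)$ becomes $(k,2z)$ and $(k,4z)$ if $k$ is odd, and $(\frac k2,z)$ and $(\frac k4,z)$ if $4\mid k$. This gives the stated formula with $\Pi=(q_2;q_2)_\infty/\big((q_1;q_1)_\infty(q_4;q_4)_\infty\big)$, where $|q_1|,|q_2|,|q_4|$ are $x,x^2,x^4$ in some order and $x=e^{-\pi y'}<\frac12$. The majorant $F(x)=1/\big((x;x)_\infty(x^2;x^2)_\infty(x^4;x^4)_\infty\big)$ is convex with $F(\frac12)<5.5$, so $|\Pi-1|\le F(x)-1\le9x$.

If $k\equiv2\pmod4$, the pairs are $(\frac k2,z)$ and $(\frac k2,2z)$. The terms in $1/z$ cancel and $|q_1|,|q_2|,|q_4|\le e^{-\pi}<\frac1{16}$, so $|P(q)|\le|2w|^{1/2}F(\frac12)$.
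\end{proof}

The next proposition serves for both expansions.

\begin{proposition}\label{PropLocal}
On the arc at $h/k$, suppose that either
\begin{enumerate}
\item[(i)] $u,t,\nu,\delta$ are as in Theorem \ref{ThmRoots}, or
\item[(ii)] $u$ is complex with $|u|=|w|/20$, and $t=5$, $\nu=0$, $\delta=\gamma u$.
\end{enumerate}
Put $M:=0$ if $k\equiv2\pmod4$, or if $|\delta|\ge\frac14$ in case {\rm(i)}. Otherwise put
\[
M:=(-1)^\nu\omega_{h,k}\,e\Big(-\frac{\nu^2h^*}\gamma\Big)
\frac{\exp\big(\frac\pi{8\gamma}\big(\frac{1+16\delta^2}w-w\big)\big)}{\sqrt w\,\sinh\big(\frac\pi\gamma\big(\frac\delta w+i\nu h^*\big)\big)}.
\]
Then
\[
|R2(e(u);q)-M\sin\pi u|\le|\sin\pi u|\,\big(5n^{1/2}+300\,t\,n^{-1/2}|w|^{-3/2}\big).
\]
\end{proposition}

\begin{proof}
We have $\beta=0$ in case (i) and $y\beta^2\le1/(100y')\le\frac1{25}$ in case (ii). In both cases $|e^{\pi i\beta u}|\le1$. By \eqref{EqRS} and Lemma \ref{LemZ} with $p=0$, the quotient $R2(e(u);q)/\sin\pi u$ is within $5\sqrt n$ of
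\[
V:=P(q)\,e^{\pi i\beta u}Z(u;\sigma).
\]
Since $y'=2/(n|w|^2)$, it suffices to prove that
\begin{equation}\label{EqGoal}
|V-M|\le180\,t\sqrt{y'/|w|}.
\end{equation}

The lattice $\Lambda$ has the basis $\lambda_1=\gamma\sigma-g=iw$ and $\lambda_2=h^*\sigma-(1+gh^*)/\gamma=\lambda_1\sigma'$. Put
\[
u':=\frac{u+\nu\lambda_2}{\lambda_1}=\frac{\nu h^*-i\delta/w}\gamma,\qquad\beta':=\frac{2\IM u'}{y'}.
\]
In case (i) we have $\beta'=-2\delta$. In case (ii) we have $|u'|=\frac1{20}$ and $|\beta'|<\frac12$. The distance from $u'$ to $\Z+\Z\sigma'$ is at least $1/(4t)$. This is clear in case (ii). In case (i), either $|\delta|\ge1/t$ and we compare imaginary parts, or $\delta=0$ and $u'=h^*u$ has exact denominator $t$.

If $k\equiv2\pmod4$, we estimate $Z$ term by term in the new basis:
\[
|Z(u;\sigma)|\le\frac{4t}{\pi|w|}\big(1+\sqrt{y'}\big)\big(1+1/\sqrt{y'}\big)\le\frac{16t\sqrt{y'}}{\pi|w|}.
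\]
With Lemma \ref{LemP} this gives \eqref{EqGoal}.

For the other $k$ we have $\chi(\lambda_1)=\chi(\lambda_2)=-1$. Shifting the summation variable by $\nu\lambda_2$ and scaling by $\lambda_1$ gives
\[
Z(u;\sigma)=(-1)^\nu e(-\nu h^*u)Z(u+\nu\lambda_2;\sigma)=\frac{(-1)^\nu e(-\nu h^*u)}{iw}\,Z(u';\sigma').
\]
Here we used that $u$ is real or $\nu=0$, and that $\bar\lambda_2\lambda-\lambda_2\bar\lambda\in2iy\Z$ for $\lambda\in\Lambda$. In both cases
\[
\pi i\beta u-2\pi i\nu h^*u-\pi i\beta'u'=\frac{2\pi\delta^2}{\gamma w}-\frac{2\pi i\nu^2h^*}\gamma.
\]
In case (i) this is direct substitution. In case (ii) the left side is $\frac\pi yu^2(1-\bar\lambda_1/\lambda_1)=2\pi\gamma u^2/w$. So the main terms of Lemma \ref{LemP} and of Lemma \ref{LemCusp}, applied to $Z(u';\sigma')$, combine to give $M$. When the latter main term is present, its modulus is at most $2te^{\pi y'/8}$, because $|\sin\pi u'|\ge1/(2t)$. Therefore
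\[
|V-M|\le|w|^{-1/2}e^{\pi y'/8}\big(6\cdot24e^{-\pi y'/8}+9e^{-\pi y'}\cdot2te^{\pi y'/8}\big)\le90\,t\,|w|^{-1/2},
\]
which implies \eqref{EqGoal}.
\end{proof}

\section{Proofs of Theorems \ref{ThmMoments} and \ref{ThmRoots}}

The coefficient of $q^n$ in a series $f(q)$ is $\sum_{h,k}e(-nh/k)\int f(q)e^{\pi nw/\gamma}\,d\Phi$, summed over all arcs. There are at most $n$ arcs, their total length is $1$, and $|e^{\pi nw/\gamma}|=e^{2\pi}<536$.

We need two standard estimates. Extending each integral to $\R$ gives, for $s>1$,
\begin{equation}\label{EqPower}
\sum_{h,k}\int|w|^{-s}d\Phi\le\frac{2s}{s-1}\,n^{s-1}\sum_{k\le N}k^{1-s}.
\end{equation}
For $s\ge-\frac12$ and $0<\rho\le1$, on each arc we have
\begin{equation}\label{EqBessel}
\int w^{-s}e^{\frac\pi{8\gamma}((8n-1)w+\rho/w)}d\Phi
=\frac\pi\gamma\Big(\frac{8n-1}\rho\Big)^{\frac{s-1}2}I_{s-1}\Big(\frac{\pi\sqrt{\rho(8n-1)}}{4\gamma}\Big)+O_s\big(n^{\frac s2-1}\big).
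\end{equation}
To see this, continue the path of $w$ horizontally to $-\infty$ from both ends. Hankel's integral gives the Bessel term. On the two added rays $|w|\ge1/(2\sqrt n)$ and $\RE(1/w)\le8\gamma$. At distance $x$ along a ray we also have $|w|\le\sqrt{8/n}+x$, and the exponential has modulus at most $e^{3\pi-7\pi nx/(8\gamma)}$. Integrating against $dx/(2\gamma)$ gives the error term. For $s=\frac12$ this error is at most $7000\,n^{-3/4}$, and the Bessel term equals
\begin{equation}\label{EqCosh}
\sqrt{\frac8{\gamma(8n-1)}}\,\cosh\Big(\frac{\pi\sqrt{\rho(8n-1)}}{4\gamma}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmMoments}]
Multiplying three Taylor series gives, as in \cite[Lemma 3.1]{BMR},
\[
\frac{e^{2\pi\gamma u^2/w}\sin\pi u}{\sinh(\pi u/w)}
=\sum_{\ell\ge0}\frac{(2\pi iu)^{2\ell}}{(2\ell)!}\sum_{a+b+c=\ell}(2\gamma)^a\kappa(a,b,c)w^{1-a-2c}.
\]
Nonzero points of $\Lambda$ have modulus at least $|w|/4$. So in case (ii) of Proposition \ref{PropLocal}, the difference $R2(e(u);q)-M\sin\pi u$ is holomorphic for $|u|\le|w|/20$. On the boundary it is $O(1)$, since $2/n\le|w|\le\sqrt{8/n}$. Cauchy's estimate gives
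\[
\sum_{m\ge0}N2_{2\ell}(m)q^m=\omega_{h,k}\,e^{\frac\pi{8\gamma}(1/w-w)}\sum_{a+b+c=\ell}(2\gamma)^a\kappa(a,b,c)w^{\frac12-a-2c}+O_\ell\big(|w|^{-2\ell}\big),
\]
with the main term omitted when $k\equiv2\pmod4$. Now \eqref{EqBessel}, with $s=a+2c-\frac12$ and $\rho=1$, gives the stated sum with total error $O_\ell(n^{\ell-1/4})$. By \eqref{EqPower} the remainder contributes $O_\ell(n^{2\ell-1}\sum_{k\le N}k^{1-2\ell})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRoots}]
We use case (i) of Proposition \ref{PropLocal}. If $\delta=0$, the hyperbolic sine in $M$ is the constant $i\sin(\pi h^*u)$, of modulus at least $2/t$. If $0<|\delta|<\frac14$, we expand it by $1/\sinh x=2\epsilon\sum_{r\ge1\text{ odd}}e^{-\epsilon rx}$. The $r$th term of $M$ is then a constant of modulus $2$ times $w^{-1/2}e^{\frac\pi{8\gamma}(\rho_r/w-w)}$. Fewer than $t/4$ values of $r$ have $\rho_r>0$. The other terms total at most
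\[
\frac{2|w|^{-1/2}}{1-e^{-\pi/(2t)}}\le3t|w|^{-1/2}\le9t\,n^{-1/2}|w|^{-3/2}.
\]
By \eqref{EqBessel} and \eqref{EqCosh}, the retained terms give the stated sum with error at most $3500\,t\,n^{1/4}|\sin\pi u|$. For $s=\frac32$ the right side of \eqref{EqPower} is at most $12n^{3/4}$. Hence
\[
\frac{|E|}{|\sin\pi u|}\le536\big(5n^{1/2}+309\cdot12\,t\,n^{1/4}\big)+3500\,t\,n^{1/4}
\le3000\,n^{1/2}+3\cdot10^6\,t\,n^{1/4}.\qedhere
\]
\end{proof}

\section{Remarks}

The first component of \eqref{EqXY} satisfies $XB+YB+YC\succeq(X+Y)B\succeq1/(1-q)$. So the same calculation proves
\[
N2(0,10,n)+N2(1,10,n)>N2(4,10,n)+N2(5,10,n)\qquad\text{for }n\ge0,
\]
which is the inequality completed in \cite{AIS}.

We close by matching Theorems \ref{ThmMoments} and \ref{ThmRoots} with the statements in \cite{JSR}, in the notation of that paper. Take $h^*=[-h]_{4k}$ for $4\mid k$ and $h^*=[-h]_k/2$ for odd $k$. In these two cases the multiplier of $P(q)$ is written there as
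\[
\omega_{h,k}=-i\widetilde h\,\xi\big(h,[-h]_{4k},\tfrac k4\big),\qquad
\sqrt2\,\omega_{h,k}=-\csc\big(\tfrac{\pi k}4\big)e^{-\frac{\pi i[-h]_k}{16k}}\xi\big(4h,\tfrac{[-h]_k}4,k\big);
\]
compare Lemma \ref{LemP} with \cite[Proposition 3.6]{JSR} at $u=0$. The two moment expansions are then identical. The terms of Theorem \ref{ThmRoots} correspond to theirs as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
&$4\mid k$&$k$ odd\\
\midrule
$\delta=0$&$C_0$&$C_1$\\
$\delta>0$&$D_3(m),D_1(m)$ for $r=4m+1,4m+3$&$D_6(m)$ for $r=2m+1$\\
$\delta<0$&$D^-,D_4(0)$ for $r=1,3$&$D$ for $r=1$\\
&$D_2(m),D_5(m)$ for $r=4m+5,4m+7$&$D_7(m)$ for $r=2m+3$\\
\bottomrule
\end{tabular}
\end{center}
Here we read $\lfloor2ka/c\rfloor$ for the misprint $\lfloor2k/c\rfloor$ in their definition of $D$. Their other terms have a vanishing trigonometric factor or cancel in pairs. Specifically, $D^+$ cancels $D_3(0)$ when $\{ku/2\}>\frac14$, and $D$ cancels $D_6(0)$ when $\frac14<\{ku\}<\frac12$.

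\end{document}
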